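\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}

\title{Extension and jump problems on projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the projective manifolds on which the Hartogs--Bochner theorem holds.
If a projective manifold is covered by two open sets with connected intersection, then either all holomorphic functions on the intersection extend to the same one of the two sets, or they are constant along the fibres of a holomorphic map onto a curve.
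The proof starts from the decomposition of a function as a jump and rests on a Riemann--Hilbert problem for divisors.
We deduce a Hartogs theorem for domains that satisfy no convexity condition.
We then treat continuous CR functions on globally minimal hypersurfaces and, in an appendix, Moishezon spaces.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The purpose of this paper is to decide when the extension theorem of Hartogs and Bochner holds on a projective manifold.
Let $X$ be such a manifold, connected and of dimension $n\ge2$, and let $M$ be a compact connected real hypersurface that divides $X$ into two domains.
A nonconstant function cannot extend holomorphically from $M$ to both domains.
The problem is whether all holomorphic functions near $M$ extend to one of them.

For $X=\PP^n$ the answer is affirmative, by a theorem of Sarkis~\cite{S1}.
Dwilewicz and Merker~\cite{DM} simplified the proof and treated continuous CR functions on globally minimal hypersurfaces of $\PP^2$; see also~\cite{HI} and~\cite{S3}, where the history of the question is told.
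The argument uses the solution of the Levi problem over $\PP^n$, which has an analogue for homogeneous manifolds~\cite{Hi} but not for a general $X$.
Generalizations of the Hartogs--Bochner theorem were also obtained by Sarkis~\cite{S2} from the complex Plateau problem in K\"ahler manifolds.
In another direction, Napier and Ramachandran proved that a K\"ahler manifold with one end either has the Hartogs property or maps properly onto a Riemann surface, provided it is weakly $1$-complete~\cite{NR1}, or complete and hyperbolic with bounded geometry~\cite{NR2}.
We know of no earlier answer for an arbitrary projective manifold and an arbitrary hypersurface.
We show that maps onto curves are the only obstruction.

We follow the scheme that Maggesi, Pertici and Tomassini~\cite{MPT} used for quaternionic functions, and which goes back to Ehrenpreis~\cite{Eh} and to Andreotti and Hill~\cite{AH}.
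One cuts the datum along the hypersurface and solves the resulting nonhomogeneous equation.
This writes the datum as a jump $u^+-u^-$, and it remains to dispose of one of the two terms.
In Euclidean space that is done by Hartogs' theorem.
On a compact manifold it is the whole difficulty: we must show that the two sides cannot both carry nonconstant functions $f$ and $g$.
To do so we apply the scheme a second time, in multiplicative form, to the functions $s_0+s_1f+s_2g$.

There are four sections.
Section~\ref{gen} fixes the terminology and collects some tools.

In Section~\ref{RH} we solve a Riemann--Hilbert problem for divisors depending on $s\in\PP^2$ (Theorem~\ref{solv}), and we compute the degree of the solution in two ways.
The description of a divisor by a rational power series comes from Harvey and Lawson~\cite{HL}.
The idea of continuing a solution with respect to a parameter comes from Dolbeault and Henkin~\cite{DH}, Dinh~\cite{Di} and Sarkis~\cite{S2}.
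Here the continuation is obtained from an argument on fields of definition (Lemma~\ref{descent}).

Section~\ref{ext} contains the main results, Theorems~\ref{main} and~\ref{char}, which read as follows.
A \emph{fibration} of $X$ is a holomorphic map $\tau$, with connected fibres, onto a compact Riemann surface.

\begin{thm*}
Let $X=V^+\cup V^-$, where $V^\pm$ are open and $V=V^+\cap V^-$ is nonempty and connected.
Then every $u\in\Oc(V)$ extends holomorphically to $V^+$, or every $u\in\Oc(V)$ extends holomorphically to $V^-$, or there is a fibration $\tau$ of $X$ such that $du\wedge d\tau=0$ for every $u\in\Oc(V)$.
\end{thm*}

\begin{thm*}
The manifold $X$ has no fibration if and only if, for every compact connected $C^1$ real hypersurface $M$ dividing $X$ into two domains, all holomorphic functions near $M$ extend to the same side.
\end{thm*}

The second theorem applies, for instance, to all manifolds of Picard number one and to all simple abelian varieties, in dimension at least two.

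In Section~\ref{CR} we pass to continuous CR functions, and in the Appendix to normal Moishezon spaces.
Two restrictions should be noted.
For CR functions that are not holomorphic near $M$ we assume that $M$ is globally minimal.
Moreover, the proof uses meromorphic functions on $X$ and does not cover nonprojective K\"ahler manifolds.

\section{Generalities}\label{gen}

Throughout, $X$ is a connected projective manifold of dimension $n\ge2$.
By Stein factorization, $X$ has a fibration if and only if it has a nonconstant holomorphic map to $\PP^1$.

\subsection{Splittings and jumps}

A \emph{splitting} of $X$ is a pair of open sets $V^+,V^-$ that cover $X$ and whose intersection $V$ is nonempty and connected.
A component of $V^+$ that missed $V$ would be open and closed in $X$.
Hence $V^+$ is connected, and so is $V^-$.

A \emph{cut-off}, for a covering of a compact manifold by two open sets $V^\pm$, is a function $\chi$ with values in $[0,1]$ such that $\supp\chi\subset V^+$ and $\supp(1-\chi)\subset V^-$.
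We do not require continuity.
Smooth cut-offs exist, and the difference of two cut-offs has compact support in $V^+\cap V^-$.

We say that $u\in\Oc(V)$ is a \emph{jump} if $u=u^+-u^-$ with $u^\pm\in\Oc(V^\pm)$.

\begin{lem}\label{jump}
The jumps form a subspace of finite codimension in $\Oc(V)$.
\end{lem}

\begin{proof}
Let $\chi$ be a smooth cut-off.
The form $u\,\bar\partial\chi$, extended by zero, is $\bar\partial$-closed on $X$, and its class in the finite dimensional space $H^{0,1}(X)$ depends linearly on $u$.
If $u\,\bar\partial\chi=\bar\partial v$, take $u^+=v+(1-\chi)u$ and $u^-=v-\chi u$.
\end{proof}

\subsection{Algebraic germs}\label{germs}

A germ of curve in $\PP^2$ is \emph{transcendental} if it lies on no algebraic curve.
Let a smooth germ be parametrized by $t\mapsto(z(t),w(t))$ in affine coordinates, and let $W_d$ be the Wronskian of the functions $z(t)^iw(t)^j$, $i+j\le d$.
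The germ lies on a curve of degree at most $d$ if and only if $W_d\equiv0$.
Each Taylor coefficient of $W_d$ is a polynomial in a finite jet of the parametrization.
Therefore, in a holomorphic family of smooth germs, those that lie on a curve of degree at most $d$ form an analytic subset.

We shall use two known results.
\begin{itemize}
\item[1)] A holomorphic function on a polydisc that is algebraic in each variable, for all fixed values of the other variables, is algebraic~\cite[Chapter~IX]{BM}.
\item[2)] If three pairwise disjoint irreducible hypersurfaces of $X$ have the same class in $H^2(X,\mathbb Q)$, then each of them is the support of a fibre of one fibration of $X$~\cite[Theorem~2.1]{To}.
\end{itemize}

\subsection{Rational power series}

By Kronecker's criterion, a power series $\sum a_jt^j$ over a field is rational if and only if the determinants $\det(a_{i+j})_{0\le i,j\le m}$ vanish for all large $m$.
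In particular, \emph{a series that is rational over a larger field is rational over the given field}.

For a field $k$, we regard $k(z)$ as a subfield of the field $k((1/z))$ of formal Laurent series.

\begin{lem}\label{descent}
Let $k\subset k'$ be fields of characteristic zero, and let $R$ be a rational function of $t$ over $k'((1/z))$, written in lowest terms.
Assume that
\begin{itemize}
\item[a)] the numerator and the denominator of $R$ are prime to every nonzero element of $k'(z)[t]$;
\item[b)] $R=\Lambda G$, with $\Lambda\in1+t\,k'(z)[[t]]$ and $G\in1+t\,k((1/z))[[t]]$.
\end{itemize}
Then $\Lambda\in k(z)[[t]]$.
\end{lem}

\begin{proof}
Every nonzero element of $\overline{k'}(z)[t]$ divides a nonzero element of $k'(z)[t]$.
So a) persists over the algebraic closure $\overline{k'}$, and we may assume that $k'$ is algebraically closed.

Let $\sigma$ be an automorphism of $k'$ over $k$, acting on all series through their coefficients.
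Then $R^\sigma$ also satisfies a), and $R^\sigma/R=\Lambda^\sigma/\Lambda$.
This series is rational over $k'((1/z))$ and has coefficients in $k'(z)$, so it is rational over $k'(z)$.
In lowest terms, its numerator and denominator belong to $k'(z)[t]$, and they divide the product of the numerators and denominators of $R$ and $R^\sigma$.
By a) they are constant in $t$.
Setting $t=0$, we get $\Lambda^\sigma=\Lambda$.

The fixed field of all such $\sigma$ is $k$, because $k'$ is algebraically closed of characteristic zero.
Writing the coefficients of $\Lambda$ in lowest terms with monic denominators, we see that they belong to $k(z)$.
\end{proof}

\section{A Riemann--Hilbert problem for divisors}\label{RH}

In this section $S$ is a compact complex manifold of pure dimension two, and $p:S\to\PP^2$ is a finite holomorphic map.
We assume that $S=V^+\cup V^-$ with $V^\pm$ open, but $V=V^+\cap V^-$ may be disconnected.
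Let $f\in\Oc(V^+)$ and $g\in\Oc(V^-)$ be nowhere locally constant.
We call $(f,g)$ a \emph{transcendental pair} if the following holds on every component $V_0$ of $V$:
\begin{itemize}
\item[(T1)] the functions $1,f,g$ are linearly independent on $V_0$;
\item[(T2)] at some point of $V_0$ the map $p$ is locally biholomorphic, $d(f+g)\ne0$, and $p$ maps the level curve of $f+g$ onto a transcendental germ.
\end{itemize}
We are going to prove that such pairs do not exist (Theorem~\ref{nopair}).
Until then we assume that one is given.

\subsection{Weights and admissible divisors}

Let $\Sigma$ be a second projective plane, with points $s=[s_0:s_1:s_2]$, and let $o=[1:0:0]$.
We set
\[
h_s=s_0+s_1f+s_2g,\qquad I=\{(s,x)\in\Sigma\times V:\ h_s(x)=0\}.
\]
The manifold $I$ is a $\PP^1$-bundle over $V$, and it does not meet $\{o\}\times V$.
The map
\[
P:I\to\Sigma\times\PP^2,\qquad P(s,x)=(s,p(x)),
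\]
has finite fibres, and it is proper on the part of $I$ that lies over a compact subset of $V$.
Functions on $S$ will be regarded as functions on $I$.

Let $N\subset\Sigma\times\PP^2$ be open and let $\chi$ be a cut-off.
A \emph{weight} on $N$ is a locally constant function $\eps:P^{-1}(N)\to\ZZ$ such that $P:\supp(\eps-\chi)\to N$ is proper.
This notion does not depend on $\chi$.
If $\eps,\eps'$ are weights on $N$, the support of $\eps-\eps'$ is a union of components of $P^{-1}(N)$, and it is finite and proper over $N$.
We denote by $P_*(\eps-\eps')$ its direct image, taken with the multiplicities $\eps-\eps'$.
It is a divisor on $N$.

Weights exist locally.
Indeed, every point of $\PP^2$ has a connected neighbourhood $\Delta$ such that each component of $p^{-1}(\Delta)$ is relatively compact in $V^+$ or in $V^-$.
Choose one of these alternatives for each component, and put $\eps=1$ in the first case and $\eps=0$ in the second.
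Then $\eps-\chi$ vanishes outside a compact subset of $V$, so $\eps$ is a weight on $\Sigma\times\Delta$.
We call such weights \emph{standard}.

By a \emph{piece} we mean an irreducible hypersurface of an open subset of $\Sigma\times\PP^2$.
A piece $Z$ is \emph{admissible} if it is an analytic continuation of $P(I)$.
This means that there are pieces $Z=Z_0,\dots,Z_m$, any two consecutive ones having a nonempty open subset in common, such that $Z_m$ is the image of an open subset of $I$.
A divisor is admissible if all its components are; the divisors $P_*(\eps-\eps')$ are examples.
Every divisor has an \emph{admissible part}, obtained by deleting the other components.
This operation is additive and commutes with restriction to open sets.

\begin{lem}\label{adm}
Let $Z$ be an admissible piece.
\begin{itemize}
\item[i)] No nonempty open subset of $Z$ lies in the zero set of a nonzero homogeneous polynomial on $\PP^2$ with coefficients holomorphic in $s$.
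\item[ii)] If $Z$ is closed in $\Sigma\times\Delta$, with $\Delta\subset\PP^2$ a domain, then $Z$ contains no set $\{s'\}\times\Delta$.
\end{itemize}
\end{lem}

\begin{proof}
For any piece $Z$, let $Z'$ be the set of smooth points at which the projections to $\Sigma$ and to $\PP^2$ are both submersions.
If $Z'$ is nonempty, it is the complement of a proper analytic subset, hence connected and dense.
Through a point $(s,y)$ of $Z'$ pass two smooth slices: a curve $Z_s\subset\PP^2$ and a curve $Z^y\subset\Sigma$.
Fix $d$ and $s'\in\Sigma$, and consider the following conditions on their germs:
\begin{itemize}
\item[($\alpha$)] $Z_s$ lies on an algebraic curve of degree at most $d$;
\item[($\beta$)] $Z^y$ lies on a line;
\item[($\gamma$)] the tangent line of $Z^y$ passes through $s'$.
\end{itemize}
Each condition defines an analytic subset of $Z'$, so it holds either everywhere or on a nowhere dense set.
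Which of the two occurs is the same for all pieces of a chain.

The same reasoning applies on each component of $I$.
There ($\beta$) holds everywhere, while ($\alpha$) fails somewhere by (T2) and ($\gamma$) fails somewhere by (T1).
Consequently, if $Z$ is admissible, then $Z'$ is nonempty, ($\beta$) holds everywhere on it, and ($\alpha$) and ($\gamma$) hold only on proper analytic subsets.
Statement i) follows from what we said of ($\alpha$).

Suppose that $Z$ is closed in $\Sigma\times\Delta$ and contains $\{s'\}\times\Delta$.
For almost every $y\in\Delta$, the slice $Z^y$ is a compact curve with only finitely many points outside $Z'$.
By ($\beta$) it is a union of lines, and one of them passes through $s'$.
Then ($\gamma$) holds on a set of dimension three, which is impossible.
\end{proof}

\subsection{Solvability of the problem}

Let $B\subset\Sigma$ be open.
A \emph{solution over $B$} assigns to each weight $\eps$, on an open subset $N$ of $B\times\PP^2$, an admissible divisor $D_\eps$ on $N$, in such a way that
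\begin{equation}\label{cocycle}
D_\eps-D_{\eps'}=P_*(\eps-\eps')
\end{equation}
wherever both weights are defined.
It suffices to give the $D_\eps$, subject to~\eqref{cocycle}, for a family of weights whose domains cover $B\times\PP^2$.
If $\chi$ is the characteristic function of a domain $U$, one may think of a solution as a holomorphic chain whose boundary is the image of the part of $I$ over the boundary of $U$.

There is at most one solution over $B$.
Indeed, the difference of two solutions is an admissible divisor on $B\times\PP^2$.
Locally over $B$, each of its components is defined by a homogeneous polynomial with holomorphic coefficients, so the difference is zero by Lemma~\ref{adm}.
In particular, solutions over different open sets can be glued.

There is a solution near $o$.
For $s$ close to $o$, the function $h_s$ has no zero on the compact set $\supp\chi\cap\supp(1-\chi)$.
Thus $\chi$ itself is a weight, and we take $D_\chi=0$.

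\begin{prop}\label{cont}
Every point $s_*\in\Sigma$ has a neighbourhood $B$ with the following property: if there is a solution over some nonempty open set $B'\subset B$, then there is a solution over $B$.
\end{prop}

\begin{proof}
\emph{Step 1: choice of coordinates.}
By (T1), the set $\Gamma=\{x\in V:h_{s_*}(x)=0\}$ is a curve or is empty.
It has countably many irreducible components.
Choose $y_0\in\PP^2$ such that no line through $y_0$ contains the image of one of them, and choose a line $\ell$ through $y_0$.
Take affine coordinates $(z,w)$ in which $\ell$ is at infinity and the lines through $y_0$ are the level sets of $z$.
We set
\[
\pi:\Sigma\times(\PP^2\setminus\{y_0\})\to\Sigma\times\PP^1,\qquad \pi(s,y)=(s,z(y)),\qquad \varpi=\pi\circ P .
\]

The set $\Gamma\cap p^{-1}(\ell)$ is countable.
Let $\chi_0$ be a smooth cut-off, and let $c\in(0,1)$ be a value that $\chi_0$ does not take on this set.
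We use as cut-off the characteristic function $\chi$ of $\{\chi_0>c\}$.
It is locally constant outside the compact set $K=\{\chi_0=c\}\subset V$.

The set $p(\Gamma\cap K)$ is a compact subset of $\CC^2$, and each point of $\{s_*\}\times(\Gamma\cap K)$ is isolated in its fibre under $\varpi$.
The latter is an open condition.
So we can choose a ball $B$ centred at $s_*$ and $r>0$ such that, on $I_K=I\cap(B\times K)$, we have $|z|<r$ and $|w|<r$, and every point of $I_K$ is isolated in its fibre.

\smallskip
\emph{Step 2: a formal solution.}
The map $\varpi:I_K\to B\times\PP^1$ is proper, with finite fibres.
Hence $B\times\PP^1$ has a covering by connected open sets $N_a$, with open sets $I_a\subset I$, such that
\begin{itemize}
\item $\varpi:I_a\to N_a$ is finite and proper, and $|z|<r$, $|w|<r$ on $I_a$;
\item $I_a$ contains $I_K\cap\varpi^{-1}(N_a)$.
\end{itemize}
We include $N_\infty=B\times\{r<|z|\le\infty\}$ in the covering, with $I_\infty=\emptyset$.

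The set $I_a$ is open and closed in $\varpi^{-1}(N_a)$.
The function $\eps_a$, equal to $0$ on $I_a$ and to $\chi$ elsewhere, is therefore a weight on $\pi^{-1}(N_a)$.
On a neighbourhood of $B\times\{y_0\}$, the function $\chi$ is a weight and agrees with every $\eps_a$.

On $N_a\cap N_b$ we define
\[
R_{ab}(s,z,t)=\prod_{\xi\in\varpi^{-1}(s,z)}\bigl(1-t\,w(\xi)\bigr)^{\eps_a(\xi)-\eps_b(\xi)},
\]
where the points are counted with multiplicity.
Only points of $I_a\cup I_b$ contribute.
Thus $R_{ab}$ is a rational function of $t$ with holomorphic coefficients, equal to $1$ at $t=0$.
When $t=1/w$, its divisor is $P_*(\eps_a-\eps_b)$, up to components contained in $\{w=0\}$.

The $R_{ab}$ form a multiplicative cocycle.
Since $H^1(B\times\PP^1,\Oc)=0$, we can solve the additive jump problem for each Taylor coefficient of $\log R_{ab}$.
We obtain formal series
\[
G_a\in1+t\,\Oc(N_a)[[t]],\qquad R_{ab}=G_a/G_b .
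\]

\smallskip
\emph{Step 3: comparison with the given solution.}
Assume that a solution is given over a ball $B'\subset B$.
Let $k\subset k'$ be the fields of meromorphic functions on $B$ and on $B'$, and put $N_a'=N_a\cap(B'\times\PP^1)$.

After blowing up $y_0$, the map $\pi$ becomes a $\PP^1$-bundle.
Near $B'\times\{y_0\}$ the divisor $D_{\eps_a}$ coincides with $D_\chi$, so its closure is a divisor in this bundle over $N'_a$.
By Lemma~\ref{adm}, none of its components lies in $\{w=0\}$ or is a union of fibres.
Hence there is a unique rational function $R_a$ of $t=1/w$, with coefficients meromorphic on $N'_a$ and equal to $1$ at $t=0$, whose divisor is $D_{\eps_a}$ up to components of those two kinds.
Uniqueness and~\eqref{cocycle} give $R_a/R_b=R_{ab}$.

It follows that the series $R_a/G_a$ glue to a series $\Lambda$ whose coefficients are meromorphic on $B'\times\PP^1$.
That is,
\[
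\Lambda\in1+t\,k'(z)[[t]] .
\]

Expansion along $z=\infty$ embeds the field of meromorphic functions on $N'_\infty$ in $k'((1/z))$, and it sends the coefficients of $G_\infty$ into $k((1/z))$.
We check condition a) of Lemma~\ref{descent} for $R_\infty=\Lambda G_\infty$.
Suppose that its numerator or denominator has a common factor with a nonzero $Q\in k'(z)[t]$.
Then it has one over the field of meromorphic functions on $N'_\infty$, since greatest common divisors do not change under field extension.
This factor does not vanish at $t=0$, so some component of $D_{\eps_\infty}$ lies in the zero set of $Q(s,z,1/w)$.
Clearing denominators, we contradict Lemma~\ref{adm}.

By Lemma~\ref{descent}, the coefficients of $\Lambda$ belong to $k(z)$.
They are therefore meromorphic on all of $B\times\PP^1$.

\smallskip
\emph{Step 4: conclusion.}
The series $\widetilde R_a=\Lambda G_a$ has coefficients meromorphic on $N_a$, and $\widetilde R_a/\widetilde R_b=R_{ab}$.
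It is rational in $t$ when $N'_a\ne\emptyset$, by Kronecker's criterion.
If $\widetilde R_a$ is rational and $N_b$ meets $N_a$, then $\widetilde R_b$ is rational for the same reason.
Since $B\times\PP^1$ is connected, all the $\widetilde R_a$ are rational.

Putting $t=1/w$, we obtain meromorphic functions on the sets $\pi^{-1}(N_a)$.
Let $D_{\eps_a}$ be the admissible part of the divisor of $\widetilde R_a$.
These divisors satisfy~\eqref{cocycle} on $B\times(\PP^2\setminus\{y_0\})$.
Near $B\times\{y_0\}$ they glue to a divisor defined off this set of codimension two.
By the Remmert--Stein theorem it extends across $B\times\{y_0\}$, and we take the extension as $D_\chi$.
We have constructed a solution over $B$.
\end{proof}

\begin{thm}\label{solv}
There is a unique solution over $\Sigma$.
\end{thm}

\begin{proof}
The union of the open sets over which there is a solution contains $o$, and it is closed by Proposition~\ref{cont}.
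So it is $\Sigma$, and the local solutions glue.
\end{proof}

\subsection{The degree of the solution}

\begin{thm}\label{nopair}
There is no transcendental pair.
\end{thm}

\begin{proof}
Consider the solution of Theorem~\ref{solv} and the standard weights $\eps$, on the sets $\Sigma\times\Delta$.
Near $o$ we have $D_\eps=P_*(\eps-\chi)$, so the support of $D_\eps$ does not meet $\{o\}\times\Delta$.
Hence $D_\eps$ can be restricted to $\Sigma\times\{y\}$ for $y\in\Delta$.
It can also be restricted to $\Sigma_1\times\Delta$ and to $\Sigma_2\times\Delta$, where $\Sigma_1=\{s_2=0\}$ and $\Sigma_2=\{s_1=0\}$ are lines through $o$.

On $\Sigma_1$ the function $h_s=s_0+s_1f$ is defined on all of $V^+$.
Let $D^+_\eps$ be the divisor on $\Sigma_1\times\Delta$ of
\[
\prod_{p(x)=y,\ \eps(x)=1}\bigl(s_0+s_1f(x)\bigr).
\]
For two standard weights, $P_*(\eps-\eps')$ is the divisor of the product of the $h_s(x)^{\eps(x)-\eps'(x)}$ over $x\in p^{-1}(y)$.
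Its restriction to $\Sigma_1$ is therefore $D^+_\eps-D^+_{\eps'}$.
By~\eqref{cocycle}, the differences $D_\eps|_{\Sigma_1\times\Delta}-D_\eps^+$ glue to a divisor $E$ on $\Sigma_1\times\PP^2$.

The support of $E$ misses $\{o\}\times\PP^2$, so each component of $E$ has the form $\{s'\}\times\PP^2$.
The restriction of $D_\eps$ has no component of this form, by Lemma~\ref{adm}.
Neither has $D^+_\eps$, because $f$ is nowhere locally constant.
Thus $E=0$.

Fix $\eps$ and $y\in\Delta$.
Let $m^+$ and $m^-$ be the numbers of points of $p^{-1}(y)$, with multiplicity, at which $\eps=1$ and $\eps=0$ respectively.
Let $\nu$ be the degree of the divisor $D_\eps|_{\Sigma\times\{y\}}$.
Computing $\nu$ on the line $\Sigma_1$, we find $\nu=m^+$.

On $\Sigma_2$ we argue in the same way with the divisor of
\[
\prod_{p(x)=y,\ \eps(x)=0}\bigl(s_0+s_2g(x)\bigr)^{-1},
\]
and we find $\nu=-m^-$.
This is absurd, since $m^++m^-=\deg p>0$.
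\end{proof}

\section{The extension theorem}\label{ext}

We return to the manifold $X$, with a splitting $(V^+,V^-)$ and $V=V^+\cap V^-$.

\subsection{Holomorphic functions on both sides}

\begin{prop}\label{levels}
Let $f\in\Oc(V^+)$ and $g\in\Oc(V^-)$ be nonconstant.
Then $df\wedge dg=0$ on $V$.
Moreover, at every point of a dense open subset of $V$, the germ of the level set of $f$ lies in an algebraic hypersurface of $X$.
\end{prop}

\begin{proof}
Suppose that the conclusion is false.
We shall construct a transcendental pair.

\smallskip
\emph{Step 1: choice of a surface.}
Fix a finite holomorphic map $p:X\to\PP^n$.
For a plane $\Pi\subset\PP^n$ put $S_\Pi=p^{-1}(\Pi)$, and let $J$ be the manifold of pairs $(x,\Pi)$ with $x\in S_\Pi$.
It is a bundle over $X$ with connected fibres.
Its projection to the Grassmannian of planes is a submersion over a dense Zariski open set.
Thus almost every $S_\Pi$ is a smooth surface and, by Fubini's theorem, a null subset of $J$ meets almost every $S_\Pi$ in a null set.

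Let $J'$ be the set of pairs such that $x\in V$, the map $p$ is locally biholomorphic at $x$, and neither $df$ nor $dg$ vanishes on $T_xS_\Pi$.
It is the complement of a proper analytic subset in the part of $J$ over $V$, so it is connected.
We define \emph{good} pairs in $J'$, distinguishing two cases.

If $df\wedge dg\not\equiv0$, a pair is good when $df\wedge dg$ does not vanish on $T_xS_\Pi$.
Almost every pair is good.

If $df\wedge dg\equiv0$, a pair is good when $p$ maps the level curve of $f|_{S_\Pi}$ at $x$ onto a transcendental germ.
The other pairs form a countable union of analytic subsets $J_d$, indexed by the degree (Section~\ref{germs}).
Suppose that $J_d=J'$ for some $d$.
Let $x\in V$ be a point at which $p$ is locally biholomorphic and $df$, $dg$ are nonzero.
In suitable affine coordinates, the image of the level set of $f$ at $x$ is a graph $w=\psi(z_1,\dots,z_{n-1})$.
Its sections by the planes parallel to the $(z_j,w)$-plane are algebraic, so $\psi$ is algebraic in each variable.
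By result 1) of Section~\ref{germs}, $\psi$ is algebraic.
This gives the conclusion of the proposition, contrary to our assumption.
Hence almost every pair is good in this case too.

In addition, $df$ is nonzero on $T_xS_\Pi$ for almost every pair with $x\in V^+$, and the same holds for $dg$ over $V^-$.
We can therefore choose $\Pi$ such that $S=S_\Pi$ is smooth, the restrictions of $f$ and $g$ to $S$ are nowhere locally constant, and every component of $V\cap S$ contains a point $x$ with $(x,\Pi)$ good.

\smallskip
\emph{Step 2: choice of the functions.}
We replace $f$ by $\varphi\circ f$, where $\varphi$ is a nonconstant entire function.
Fix a component $V_0$ of $V\cap S$ and a good point $x_0\in V_0$.
We claim that (T1) and (T2) hold on $V_0$ for all $\varphi$ outside a meagre subset of the Fr\'echet space $\Oc(\CC)$.

The linear map $\varphi\mapsto\varphi\circ f|_{V_0}$ is injective.
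So (T1) fails only on a subspace of dimension at most two.
The condition $d(\varphi\circ f+g)\ne0$ on $T_{x_0}S$ is open and dense.
If $df\wedge dg\equiv0$, this condition implies (T2), because the level curve at $x_0$ is then that of $f$.

If $df\wedge dg\not\equiv0$, then $(f,g)$ are local coordinates on $S$ at $x_0$.
The level curve of $\varphi\circ f+g$ is the graph
\[
g=g(x_0)+\varphi(f(x_0))-\varphi(f),
\]
which we parametrize by $t=f-f(x_0)$.
For its image under $p$, the Taylor coefficients of the Wronskian $W_d$ are polynomials in finitely many derivatives of $\varphi$ at $f(x_0)$.
These polynomials are not all zero.
Indeed, some germ of a graph through $x_0$ has transcendental image, and any finite jet of it is realized by a polynomial $\varphi$.
So $W_d\equiv0$ only for $\varphi$ in a closed nowhere dense set.
Letting $d$ vary, we obtain the claim.

There are countably many components $V_0$.
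By Baire's theorem, $(\varphi\circ f,g)$ is a transcendental pair for $p:S\to\Pi$ for some $\varphi$.
This contradicts Theorem~\ref{nopair}.
\end{proof}

\begin{prop}\label{fibration}
Let $f\in\Oc(V^+)$ and $g\in\Oc(V^-)$ be nonconstant.
Then $X$ has a fibration $\tau$ such that $df\wedge d\tau=0$.
\end{prop}

\begin{proof}
Since $df\wedge dg=0$, the forms $df$ and $dg$ define a holomorphic foliation $\mathcal F$ of $X$, with singular set of codimension at least two.
Let $\mathcal Y$ be the set of irreducible algebraic hypersurfaces of $X$ that contain an open piece of a level set of $f$.
By Proposition~\ref{levels} they cover a dense open subset of $V$, so $\mathcal Y$ is uncountable.

If $Y\in\mathcal Y$, the set of smooth points of $Y$ at which $\mathcal F$ is regular is connected.
The hypersurface $Y$ is tangent to $\mathcal F$ on an open part of this set, hence on all of it.
Therefore $f$ is locally constant on $Y\cap V^+$, and $g$ is locally constant on $Y\cap V^-$.

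Suppose that two distinct members of $\mathcal Y$ meet at a point $x$, say in $V^+$.
Their germs at $x$ lie in the same level set of $f$, so $df(x)=0$.
Each of them then contains an irreducible component of a critical level of $f$.
The functions $f$ and $g$ have countably many critical values, and each level has countably many components.
It follows that all but countably many members of $\mathcal Y$ are disjoint from all the others.

Three of these disjoint members have the same cohomology class.
By result 2) of Section~\ref{germs}, they are supports of fibres of a fibration $\tau$.
Each of the remaining ones misses a fibre of $\tau$, so it is contained in a fibre.
Thus $df\wedge d\tau$ vanishes at almost every point of a nonempty open subset of $V$, and hence identically.
\end{proof}

\subsection{Extension to one side}

\begin{thm}\label{main}
For every splitting $(V^+,V^-)$ of $X$, one of the following holds:
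\begin{itemize}
\item[i)] every $u\in\Oc(V)$ extends holomorphically to $V^+$;
\item[ii)] every $u\in\Oc(V)$ extends holomorphically to $V^-$;
\item[iii)] there is a fibration $\tau$ of $X$ such that $du\wedge d\tau=0$ for every $u\in\Oc(V)$.
\end{itemize}
\end{thm}

\begin{proof}
We may assume that $V$ carries a nonconstant holomorphic function.
By Lemma~\ref{jump}, some nonconstant polynomial in this function is a jump.
So one of the two sets, say $V^+$, carries a nonconstant holomorphic function $f$.

Let $u\in\Oc(V)$.
Applying Lemma~\ref{jump} to $u,fu,f^2u,\dots$, we find a nonzero polynomial $q$ such that
\begin{equation}\label{qf}
q(f)\,u=u^+-u^-,\qquad u^\pm\in\Oc(V^\pm).
\end{equation}

Suppose first that $\Oc(V^-)=\CC$.
By~\eqref{qf}, $u$ extends to a meromorphic function $\tilde u$ on $V^+$.
The function $e^u$ also extends meromorphically, and its extension equals $e^{\tilde u}$ off the polar sets.
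But $e^{\tilde u}$ is not meromorphic at a general pole of $\tilde u$.
Hence $\tilde u$ has no poles, and i) holds.

Suppose now that there is a nonconstant $g\in\Oc(V^-)$, and let $\tau$ be given by Proposition~\ref{fibration}.
By Proposition~\ref{levels}, the forms $df\wedge dg$, $du^+\wedge dg$ and $df\wedge du^-$ vanish on $V$.
Therefore $du^\pm\wedge d\tau=0$, and~\eqref{qf} gives iii).
\end{proof}

The third alternative cannot be omitted.

\begin{exa}\label{example}
Let $\tau$ be a fibration of $X$, and let $\{|\zeta|<3\}$ be a coordinate disc of regular values.
We identify its preimage smoothly with $\{|\zeta|<3\}\times F$, where $F$ is a fibre.
For a smooth function $\theta:F\to[0,1/2]$, the hypersurface $M=\{|\zeta|=1+\theta\}$ is connected and divides $X$ into two domains.
The function $1/\zeta+1/(\zeta-2)$ is holomorphic near $M$ and extends holomorphically to neither side.
\end{exa}

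\subsubsection{Applications}

\begin{thm}\label{char}
The following conditions are equivalent:
\begin{itemize}
\item[a)] $X$ has no fibration;
\item[b)] for every compact connected $C^1$ real hypersurface $M$ dividing $X$ into two domains $U^\pm$, there is one of them to which all holomorphic functions near $M$ extend.
\end{itemize}
\end{thm}

\begin{proof}
Example~\ref{example} shows that b) implies a).
Assume a), and let $u$ be holomorphic on a collar $V$ of $M$.
By Theorem~\ref{main}, applied to $V^\pm=U^\pm\cup V$, the function $u$ extends to $U^+$ or to $U^-$.
The germs along $M$ that extend to a given side form a vector subspace, and a vector space is not the union of two proper subspaces.
This proves b).
\end{proof}

\begin{thm}\label{hartogs}
Let $\Omega\subset X$ be a domain that carries a nonconstant holomorphic function, and let $K\subset\Omega$ be a compact set with $\Omega\setminus K$ connected.
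Then either every $u\in\Oc(\Omega\setminus K)$ extends holomorphically to $\Omega$, or there is a fibration $\tau$ of $X$ such that $du\wedge d\tau=0$ for all such $u$.
\end{thm}

\begin{proof}
Apply Theorem~\ref{main} to $V^+=\Omega$ and $V^-=X\setminus K$.
Alternative ii) would give a nonconstant holomorphic function on $X$.
\end{proof}

In particular, Hartogs' theorem holds on every domain of a projective manifold that carries two holomorphic functions with $df_1\wedge df_2\not\equiv0$.

\begin{cor}
Assume that $X$ has no fibration and that $b_1(X)=0$.
If two domains of $X$ both carry nonconstant holomorphic functions, then their complements intersect.
\end{cor}

\begin{proof}
Otherwise the two domains cover $X$, and their intersection is connected by the Mayer--Vietoris sequence.
This contradicts Proposition~\ref{fibration}.
\end{proof}

\section{Continuous CR functions}\label{CR}

A real hypersurface $M$ of class $C^2$ is \emph{globally minimal} if any two of its points can be joined by a piecewise $C^1$ curve tangent to the complex tangent spaces of $M$.
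We use the following consequence of the work of Tr\'epreau, Merker and J\"oricke~\cite{Tr1,Tr2,Me,Jo}, in the form in which it appears in~\cite{DM,S3}.
\emph{If $M$ is globally minimal and $u$ is a continuous CR function on $M$, then near each point of $M$ the function $u$ extends to at least one side, holomorphically and continuously up to $M$.}

As in~\cite{DM,S3}, we deform $M$ into the region where these extensions are defined.

\begin{thm}\label{bochner}
Assume that $X$ has no fibration.
Let $M$ be a compact, connected, globally minimal $C^2$ real hypersurface dividing $X$ into two domains $U^\pm$.
Then there is one of these domains to which every continuous CR function on $M$ extends, holomorphically and continuously up to $M$.
\end{thm}

\begin{proof}
As in Theorem~\ref{char}, it is enough to show that a given CR function $u$ extends to one of the two sides.
Identify a neighbourhood of $M$ with $M\times(-1,1)$, with points $(x,\lambda)$, so that $\lambda>0$ on $U^+$.
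Let $M^\pm\subset M$ be the open set near whose points $u$ extends to the side $U^\pm$.
Then $M=M^+\cup M^-$.
By boundary uniqueness, the local extensions on sets of product form agree.
We denote them again by $u$.
Near $M^+\cap M^-$ they define a function that is continuous, and holomorphic off $M$, hence holomorphic.

Choose a continuous function $\theta$ on $M$ with $\{\theta\ge0\}\subset M^+$ and $\{\theta\le0\}\subset M^-$.
After multiplying $\theta$ by a small positive constant, we may assume that $u$ is holomorphic on
\[
A=V\cup\{0<\lambda<\theta(x)\}\cup\{\theta(x)<\lambda<0\},
\]
where $V=\{|\lambda-\theta(x)|<\eta\}$ and $\eta>0$ is small.
Let $V^\pm$ be the unions of $V$ with the two sides of the graph of $\theta$.
By Theorem~\ref{main}, $u|_V$ extends to one of them, say to $\tilde u\in\Oc(V^+)$, where $V^+$ contains the upper side.

The set $A\cap V^+=V\cup\{\theta(x)<\lambda<0\}$ is connected, so $\tilde u=u$ on it.
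The two functions therefore define a holomorphic function on $A\cup V^+$, a set that contains $U^+$.
At the points of $M$ where $\theta\ge0$, it coincides nearby in $U^+$ with the local extension of $u$.
At a point where $\theta<0$ it is holomorphic, and its value is the limit of $u(x,\lambda)$ as $\lambda\to0^-$, which is $u(x)$.
So it is continuous up to $M$, with boundary value $u$.
\end{proof}

\section{Appendix: Moishezon spaces}

The main theorem extends to singular and to nonprojective algebraic spaces.

\begin{thm}
Theorem~\ref{main} holds for every connected normal compact Moishezon space $X$ of dimension at least two.
\end{thm}

\begin{proof}
By the theorems of Moishezon and Hironaka, there is a bimeromorphic holomorphic map $\mu:X'\to X$ with $X'$ a projective manifold.
Since $X$ is normal, the fibres of $\mu$ are connected and $\mu_*\Oc_{X'}=\Oc_X$.
Thus the sets $\mu^{-1}(V^\pm)$ form a splitting of $X'$, and alternatives i) and ii) descend to $X$.

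If neither holds, the proof of Theorem~\ref{main} gives nonconstant functions $f\in\Oc(V^+)$ and $g\in\Oc(V^-)$, and a fibration $\tau'$ of $X'$ satisfying iii).
In particular, $f\circ\mu$ and $g\circ\mu$ are locally constant on the smooth fibres of $\tau'$.

Suppose that $\tau'$ is nonconstant on a fibre $\mu^{-1}(x)$, say with $x\in V^+$.
Then $\mu^{-1}(x)$ meets every fibre of $\tau'$.
So the hypersurface $\{f\circ\mu=f(x)\}$ contains open pieces of uncountably many fibres of $\tau'$, which is impossible.
Hence $\tau'$ is constant on the fibres of $\mu$.
By normality it descends to a fibration of $X$, and iii) holds on the regular part of $V$.
\end{proof}

\end{document}
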